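\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nh}[1]{\|#1\|_{\mathcal{H}^{1/2}}}
\newcommand{\nE}[1]{\|#1\|_{\mathcal{H}^{1}}}
\newcommand{\re}{\operatorname{Re}}

\title{On the Interacting Infinite-Order Klein-Gordon Equation in Real Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abstract{The exponential form factor in the modified Klein-Gordon (KG) propagator of Gabay and Joseph removes Euclidean divergences. It grows at timelike momenta, however, and real-time perturbation theory fails already at tree level. We solve the interacting classical equation non-perturbatively in four-dimensional Minkowski space. For an attractive quartic coupling, the growing part of the propagator has a definite sign and can be treated exactly by convexity. Two small initial data then determine a unique small global solution, with bounds uniform in the nonlocality scale and in the mass. These solutions scatter, conserve a positive energy, and resum the tree diagrams. The construction applies to every smooth positive form factor with a finite Euclidean tadpole, and extends to a family of potentials bounded below. For exponentials of polynomials we obtain a complete classification: the problem with an external source is well posed near the vacuum if and only if the coupling is attractive or the degree is even.}

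\begin{document}
\maketitle
\flushbottom

\section{Introduction}
Wave equations of infinite order arise in several attempts to bring geometry and quantum theory together. They appear in string field theory~\cite{EW,MZ}, in nonlocal gravity~\cite{Krasnikov,Tomboulis97}, and in the Bohmian programme which ties the conformal factor of spacetime to the quantum potential $Q$~\cite{Shojai,GJ1}. Their attraction is that an exponential form factor softens the propagator without adding poles.

Starting from the constraint $\Omega^2=e^Q$, Gabay and Joseph~\cite{GJ} proposed a KG equation coupled to a vacuum field. In their null vacuum-phase scenario the current is conserved and their operator $\mathcal{D}_\mu\mathcal{D}^\mu$ is identified with $\Box+m^2$. With $\hbar=c=1$, their equation and propagator then read
\begin{equation}
e^{2(\Box+m^2)/m^2}(\Box+m^2)\psi=0,\qquad
\tilde G(k)=\frac{i\,e^{2(k^2-m^2)/m^2}}{k^2-m^2}. \label{GJeq}
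\end{equation}
They argued that this propagator removes ultraviolet and infrared divergences and that Ostrogradsky's theorem does not apply. They also held that the equation needs an additional localization condition. The first two assertions matter only once the field interacts, and the interacting equation was not solved.

Euclidean finiteness for such propagators goes back to Efimov~\cite{Efimov}, and perturbative amplitudes can be defined by analytic continuation~\cite{PiusSen}. Recent work stresses that finiteness does not control the Lorentzian theory~\cite{CalistoCheung,Wagner}. In real time, the initial value problem is understood for linear equations~\cite{BK,GPR}, and Barnaby and Kamran left open whether interactions spoil it. Nonlinear equations have been studied for fields of one variable~\cite{MZ,VV} and by the diffusion method~\cite{CMN}. Tomboulis~\cite{Tomboulis} proved local existence, with loss of uniqueness, for interactions smeared in spacetime. His kernels decay rapidly in every direction of momentum space, which no nonzero Lorentz-invariant kernel does, and he excludes the Lorentzian exponential explicitly. Erbin, F{\i}rat and Zwiebach~\cite{EFZ} gave an initial value formulation of a cubic model, order by order in the nonlocality scale. Poisson brackets for actions nonlocal in time are studied in~\cite{BEFK,GMT}, while Woodard~\cite{Woodard} has renewed the objection that exponentials of $\Box$ admit unwanted solutions. We know of no non-perturbative existence and uniqueness theorem for an interacting version of Eq.~\ref{GJeq} with general spacetime dependence.

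This manuscript proves such a theorem for small fields, keeping the exponential exactly and imposing no localization condition. We first exhibit a real-time divergence of the propagator in Eq.~\ref{GJeq} and derive a representation which isolates its cause. We then remove the divergence by a convex minimization, construct global solutions, and determine for which signs and polynomial exponents this is possible. Lastly, we establish scattering and the energy-momentum relations, and recover the tree diagrams as an asymptotic series.

The tools are classical. They are the estimates of Strichartz~\cite{Strichartz} and of Kenig, Ruiz and Sogge~\cite{KRS}, small-data scattering theory~\cite{Strauss}, and monotonicity and convex duality~\cite{Minty,BCN}. The new observation is that the unbounded part of the propagator enters with the sign that monotonicity requires, so that its size never has to be estimated.

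\section{Interacting Klein-Gordon Equation}
Let $m>0$ and $K=\Box+m^2$, with signature $(+,-,-,-)$ and symbol $z=m^2-k^2$. We consider a complex field obeying
\begin{equation}
e^{H(\ell^2K)}K\psi=\sigma\bigl(N(\psi)+j\bigr),\qquad N(\psi)=|\psi|^2\psi. \label{EoM}
\end{equation}
Here, $\ell>0$ is the nonlocality scale, $j$ is an external source, and $H$ is smooth and real with $H(0)=0$. The coupling has been scaled into $\psi$, leaving $\sigma=+1$ for attraction and $\sigma=-1$ for repulsion. We write $F=e^{-H}$ and $W(z)=ze^{H(\ell^2z)}$.

The operator of Eq.~\ref{GJeq} has $H(s)=2s$ and $\ell=1/m$. We take it as the definition of the model and do not rely on its derivation from the conformal action. In particular, we do not impose the linear-order density equation $(\Box-2m^2)|\psi|^2=0$ of~\cite{GJ}. For a finite-energy KG field, $n(t)=\int|\psi|^2d^3x$ is bounded, and that equation would give $\ddot n=2m^2n$ and hence $\psi=0$.

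We call the pair $(F,\sigma)$ \textit{admissible} if
\begin{equation}
\int_1^\infty F(\sigma s)\,\frac{ds}{s}<\infty. \label{Adm}
\end{equation}
For $\sigma=+1$ this follows from finiteness of the Euclidean tadpole $\int d^4k_E\,F/z$, and it places no restriction on growth at timelike momenta. Form factors that decay in both real directions, such as $e^{-s^2}$, are admissible for both signs.

To see why iteration cannot solve Eq.~\ref{EoM}, take $H(s)=2s$, $j=0$, and the free wave
\begin{equation}
\varphi(x)=\int d^3p\;e^{-\omega_p}\,e^{-ik_p\cdot x},\qquad k_p=(\omega_p,p),\quad \omega_p=\sqrt{m^2+|p|^2},
\end{equation}
whose Cauchy data are Schwartz functions. The transform of $N(\varphi)$ is a positive measure carried by the momenta $k_{p_1}+k_{p_2}-k_{p_3}$. Restrict $p_1,p_2,p_3$ to unit balls about $(\Lambda,0,0)$, $(-\Lambda,0,0)$ and $0$. This shows that a ball of fixed radius about $k=(2\Lambda,0)$ has measure at least a constant times $e^{-2\Lambda}$. Off shell, the first correction must be $\hat\psi_1=\sigma\widehat{N(\varphi)}/W$, and $W$ has constant sign near that ball. The pairing of $\hat\psi_1$ with a translated bump function therefore grows at least like $\Lambda^{-2}e^{2\ell^2\Lambda^2-2\Lambda}$. Thus the first tree diagram is not a tempered distribution, however small a multiple of $\varphi$ we start from.

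We now fix the notation. The norm of $L^p(\R^4)$ is $\|\cdot\|_p$, and $\langle v,w\rangle=\re\int\bar vw\,d^4x$. The Fourier transform is unitary, and identities between transforms are tested against $C_c^\infty(\R^4)$. Multiplication by a smooth symbol of any growth is then defined. If $y\in L^{4/3}$, then $\hat y\in L^4$ by the Hausdorff-Young inequality, so $\hat y$ may also be multiplied by any continuous symbol. Let $\mathcal Z$ be the space of Schwartz functions with compactly supported transform. Let $\Pi_R$ have symbol $\theta(k/R)$, where $\theta\in C_c^\infty$ is real and equals one near the origin. As $R\to\infty$, $\Pi_R\to1$ strongly on $L^4$ and $L^{4/3}$.

For Cauchy data $f=(f_0,f_1)$, put $\omega=\sqrt{m^2-\nabla^2}$ and
\begin{equation}
\|f\|_{\cH^s}^2=\|\omega^sf_0\|_{L^2(\R^3)}^2+\|\omega^{s-1}f_1\|_{L^2(\R^3)}^2.
\end{equation}
Here, $\cH^{1/2}$ is the Lorentz-invariant space of free waves and $\cH^1$ is the energy space. The free KG evolution $U(t)$ is unitary on both. For a field $u$ we write $u[t]=(u(t),\partial_tu(t))$ and $a(t)=U(-t)u[t]$.

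Two published estimates will be used. The first is that of Strichartz~\cite{Strichartz}, together with its dual. Given $t_0\in[-\infty,\infty]$, $f\in\cH^{1/2}$ and $v\in L^{4/3}$, the equation $Ku=v$ has exactly one solution with $u[\cdot]$ continuous in $\cH^{1/2}$ and $a(t_0)=f$. The limits $a_\pm=a(\pm\infty)$ exist in $\cH^{1/2}$, and
\begin{equation}
\begin{gathered}
u=\varphi+Gv,\qquad \|\varphi\|_4\le C_S\nh{f},\\
\|Gv\|_4\le C_S\|v\|_{4/3},\qquad \sup_t\nh{a(t)-f}\le C_S\|v\|_{4/3}.
\end{gathered}\label{Str}
\end{equation}
Here, $\varphi$ is the free wave with $\varphi[0]=f$, and $G$ is the Duhamel integral from $t_0$. The constant $C_S\geq1$ is independent of $t_0$ and, by scaling, of $m$. The second is the uniform Sobolev inequality of Kenig, Ruiz and Sogge~\cite{KRS},
\begin{equation}
\|w\|_4\le C_K\|(\Box+\zeta)w\|_{4/3}, \label{KRSeq}
\end{equation}
which holds for all Schwartz functions $w$ and all $\zeta\in\mathbb C$ with one constant $C_K$.

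Given $j\in L^{4/3}$, a \textit{solution} of Eq.~\ref{EoM} will mean a field $\psi\in L^4$ such that
\begin{equation}
W(z)\hat\psi=\sigma\hat y,\qquad y=N(\psi)+j,
\end{equation}
and such that $e^{H(\ell^2z)}\hat\psi$ is the transform of a field $u$ with $u[\cdot]$ bounded and continuous in $\cH^{1/2}$. Its \textit{data} are $f=a(t_0)$. For $t_0=0$ these are the two Cauchy data of $u=e^{H(\ell^2K)}\psi$, and for $t_0=-\infty$ they describe the incoming wave. Since $Ku=\sigma y$ and $\hat\psi=F(\ell^2z)\hat u$, we have
\begin{equation}
\hat u-\hat\psi=\sigma b\,\hat y,\qquad b(z)=\frac{1-F(\ell^2z)}{z}. \label{Shadow}
\end{equation}
Here, $b$ is the shadow propagator of nonlocal regularization~\cite{KW}, which has no pole. Hence $\Pi_R(u-\psi)$ has a compactly supported, square-integrable transform, and its Cauchy data tend to zero as $t\to\pm\infty$. At every finite resolution, $a_\pm$ are therefore the asymptotic states of $\psi$ itself.

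For the form factor of Eq.~\ref{GJeq},
\begin{equation}
b(z)=\int_0^{2\ell^2}e^{-\alpha z}\,d\alpha>0\qquad\text{for every real }z.
\end{equation}
All of the timelike growth thus lies in a positive operator. The same is true of any admissible pair up to a bounded remainder. To show this, set $s=\ell^2z$ and write
\begin{equation}
\sigma b=\frac{\sigma\ell^2s}{1+s^2}+\ell^2\gamma(s),\qquad
\gamma(s)=\frac{(1+s^2)^{-1}-F(s)}{\sigma s}.
\end{equation}
The function $\gamma$ is continuous. It satisfies $\gamma\ge-F(s)/|s|$ for $\sigma s\ge1$ and $\gamma\ge-|s|^{-3}$ for $\sigma s\le-1$. If we split $\gamma=\gamma_+-\gamma_-$ into positive and negative parts, Eq.~\ref{Adm} gives $\gamma_-\in L^1(\R)$. We obtain
\begin{equation}
\sigma b=c+\tau,\qquad c=\ell^2\gamma_+(\ell^2z)\ge0,\qquad
\tau=\frac\sigma2\sum_\pm\frac1{z\pm i\ell^{-2}}-h(z),
\end{equation}
where $h(z)=\ell^2\gamma_-(\ell^2z)$ has the same $L^1$ norm as $\gamma_-$. The Poisson integrals
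\begin{equation}
h_\epsilon(z)=\frac1{2\pi i}\int h(\mu)\Bigl(\frac1{z-\mu-i\epsilon}-\frac1{z-\mu+i\epsilon}\Bigr)d\mu
\end{equation}
converge to $h$ locally uniformly. For $y\in\mathcal Z$, Eq.~\ref{KRSeq} bounds $\|h_\epsilon(K)y\|_4$ by $\pi^{-1}C_K\|\gamma_-\|_{L^1}\|y\|_{4/3}$. It also bounds the two resolvents in $\tau$. Letting $\epsilon\to0$ and using the density of $\mathcal Z$, we find that $\tau$ is the symbol of an operator $T:L^{4/3}\to L^4$. The operator $A=\sigma G-T$ then has norm at most
\begin{equation}
\kappa=C_S+C_K\bigl(1+\pi^{-1}\|\gamma_-\|_{L^1}\bigr),
\end{equation}
which does not depend on $m$, $\ell$ or $t_0$.

Substituting $u=\varphi+\sigma Gy$ into Eq.~\ref{Shadow} gives
\begin{equation}
\hat\psi+c\,\hat y=\hat w,\qquad w=\varphi+Ay,\qquad y=N(\psi)+j. \label{Rep}
\end{equation}
Conversely, suppose $\psi\in L^4$ satisfies Eq.~\ref{Rep}, and define $u=\varphi+\sigma Gy$. Then $z\hat u=\sigma\hat y$ and $\hat\psi=\hat u-bz\hat u=F(\ell^2z)\hat u$, so $\psi$ is a solution with data $f$. We have proved a representation theorem.

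\begin{theorem}\label{ThmRep}
Let $(F,\sigma)$ be admissible. A field $\psi\in L^4$ solves Eq.~\ref{EoM} with data $f$ if and only if it satisfies Eq.~\ref{Rep}, in which $c\ge0$ is continuous and $\|A\|_{L^{4/3}\to L^4}\le\kappa$.
\end{theorem}

\section{Revised Initial Value Problem}
Iteration fails because it expands in the unbounded symbol $c$. We will instead solve the first relation of Eq.~\ref{Rep} exactly and iterate only in $A$. This requires one property of real symbols and one property of $N$.

Let $g$ be a real continuous symbol. Suppose that $y,y'\in L^{4/3}$ and $v,v'\in L^4$ obey $\hat v=g\hat y$ and $\hat v'=g\hat y'$. After applying $\Pi_R$, all four functions lie in $L^2$. Plancherel's theorem then gives
\begin{equation}
\langle v,y'\rangle=\lim_{R\to\infty}\re\int\theta(k/R)^2\,g\,\overline{\hat y}\,\hat y'\,d^4k=\langle y,v'\rangle,
\qquad \langle v,y\rangle\ge0\ \text{ if }g\ge0. \label{Pos}
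\end{equation}
No bound on $g$ has been used.

Next, take two fields with $\|\psi\|_4,\|\psi'\|_4\le r$. We denote differences by $\delta$, and put $S=|\psi|^2+|\psi'|^2$ and $D=\langle\delta\psi,\delta N\rangle$. Direct expansion gives
\begin{equation}
\re(\overline{\delta\psi}\,\delta N)=\tfrac12S|\delta\psi|^2+\tfrac12\bigl(|\psi|^2-|\psi'|^2\bigr)^2.
\end{equation}
On $\mathbb C=\R^2$, the derivative of $N$ at $\psi$ is symmetric, with eigenvalues $|\psi|^2$ and $3|\psi|^2$. Averaging it along the segment from $\psi'$ to $\psi$ gives $\delta N=M\delta\psi$ with $0\le M\le\frac32S$. Hence $|\delta N|^2\le\frac32S\,\re(\overline{\delta\psi}\,\delta N)$. We integrate these relations, using $S\ge\frac12|\delta\psi|^2$, H\"older's inequality and $\|S\|_2\le2r^2$, to find
\begin{equation}
\tfrac14\|\delta\psi\|_4^4\le\tfrac12\int S|\delta\psi|^2\le D,\qquad \|\delta N\|_{4/3}^2\le3r^2D. \label{Mono}
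\end{equation}

Now fix $w\in L^4$ and $j\in L^{4/3}$, and consider on $L^{4/3}$ the functional
\begin{equation}
I(y)=\frac34\int|y-j|^{4/3}d^4x+\frac12\int c\,|\hat y|^2d^4k-\langle w,y\rangle.
\end{equation}
Here, the value $+\infty$ is allowed. The functional is convex, coercive and finite at $y=0$. It is lower semicontinuous by the Hausdorff-Young inequality and Fatou's lemma. Since $L^{4/3}$ is reflexive, it has a minimizer $y$. Define $\psi=|y-j|^{-2/3}(y-j)\in L^4$, so that $y=N(\psi)+j$. Varying $y$ along arbitrary elements of $\mathcal Z$ yields
\begin{equation}
\hat\psi+c\,\hat y=\hat w. \label{Res}
\end{equation}

This field is controlled by $w$ and $j$ alone. Eq.~\ref{Pos} gives $\langle w-\psi,N(\psi)+j\rangle\ge0$. If $\|w\|_4\le r/2$ and $\|j\|_{4/3}\le r^3/8$, then $X=2\|\psi\|_4/r$ obeys $X^4\le X^3+X+1$, so $\|\psi\|_4\le r$. For two such $w$ with the same $j$, Eq.~\ref{Pos} gives $D\le\langle\delta w,\delta N\rangle$. By Eq.~\ref{Mono}, the solution of Eq.~\ref{Res} is unique and
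\begin{equation}
\|\delta y\|_{4/3}\le3r^2\|\delta w\|_4. \label{Lip}
\end{equation}
This bound holds however fast $c$ grows.

Set $r_0=(12\kappa^2)^{-1/2}$ and let $r\le r_0$, so that $\kappa r^2\le1/12$. Suppose $\|\varphi\|_4\le r/4$ and $\|j\|_{4/3}\le r^3/8$. The map $w\mapsto\varphi+Ay(w)$ preserves the ball $\|w\|_4\le r/2$, because $r/4+\frac98\kappa r^3<r/2$. By Eq.~\ref{Lip}, its Lipschitz constant there is at most $1/4$. Its fixed point gives a solution of Eq.~\ref{Rep} with $\|\psi\|_4\le r$.

For uniqueness and stability, take any two solutions of norm at most $r\le r_0$, possibly with different data and sources. Subtracting their representations and applying Eq.~\ref{Pos} gives $\langle\delta\varphi+A\delta y-\delta\psi,\delta y\rangle\ge0$. With $p=\|\delta\varphi\|_4$, $n=\|\delta N\|_{4/3}$ and $e=\|\delta j\|_{4/3}$, this implies
\begin{equation}
D\le p(n+e)+\kappa(n+e)^2+2re.
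\end{equation}
Eq.~\ref{Mono} gives $\kappa n^2\le D/4$. When $e=0$ we thus have $n^2/(4r^2)\le\frac34D\le pn$, and so
\begin{equation}
\|\delta N\|_{4/3}\le4r^2\|\delta\varphi\|_4,\qquad D\le6r^2\|\delta\varphi\|_4^2\qquad(\delta j=0). \label{Stab0}
\end{equation}
When $e\le r^3$, we use the inequalities
\begin{equation}
\kappa(n+e)^2\le\frac D2+\frac{e^2}{6r^2},\qquad pn\le\frac D4+3r^2p^2,\qquad pe\le r^2p^2+\frac{e^2}{4r^2}.
\end{equation}
They give $D\le16r^2p^2+10re$, and therefore
\begin{equation}
\|\delta\psi\|_4^4\le64\,r^2\|\delta\varphi\|_4^2+40\,r\,\|\delta j\|_{4/3}. \label{Stab}
\end{equation}
Together with Theorem~\ref{ThmRep}, this proves our main result.

\begin{theorem}\label{ThmMain}
Let $(F,\sigma)$ be admissible. There is an $r_0>0$, independent of $m$, $\ell$ and $t_0\in[-\infty,\infty]$, with the following property. If $f\in\cH^{1/2}$, $\|\varphi\|_4\le r_0/4$ and $\|j\|_{4/3}\le r_0^3/8$, then Eq.~\ref{EoM} has exactly one solution with data $f$ and $\|\psi\|_4\le r_0$. It depends continuously on $(f,j)$ according to Eq.~\ref{Stab}, and
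\begin{equation}
\|\psi\|_4\le\max\bigl(4\|\varphi\|_4,\;2\|j\|_{4/3}^{1/3}\bigr).
\end{equation}
In particular, this holds for the operator of Eq.~\ref{GJeq} with an attractive coupling.
\end{theorem}

The bound deteriorates neither as $\ell\to0$ nor as $m\to0$. It covers small multiples of the wave whose first tree diagram was found above to diverge. Since $\|\varphi\|_4$ is boost invariant, it also allows data of arbitrarily large energy.

Is the sign restriction an artifact of the method? Plane waves suggest that it is not. A wave $\alpha e^{-ik\cdot x}$ requires $W(z)=\sigma|\alpha|^2$. For $H(s)=2s$ and small $\alpha\neq0$, this has one real root when $\sigma=+1$. When $\sigma=-1$ there is a second root, which runs to $z=-\infty$ as $\alpha\to0$. We now turn that root into a counterexample.

Let $\sigma=-1$, and let $H$ be a polynomial of odd degree with positive leading coefficient. Fix $\varrho,\epsilon>0$. The indicator $\chi_0$ of a cube of volume $\varrho^4$ obeys $N(\chi_0)=\chi_0$. For large $R$, the function $\chi=\Pi_R\chi_0\in\mathcal Z$ therefore satisfies
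\begin{equation}
\bigl|\|\chi\|_4-\varrho\bigr|<\epsilon,\qquad\|\chi-N(\chi)\|_{4/3}<\epsilon.
\end{equation}
For a large frequency $\nu$, define
\begin{equation}
z_\nu=m^2-\nu^2,\qquad\alpha=\sqrt{-W(z_\nu)},\qquad\psi_\nu(x)=\alpha\,e^{-i\nu t}\chi(\alpha x).
\end{equation}
Here, $\|\psi_\nu\|_4=\|\chi\|_4$, and $\alpha$ decays faster than every power of $\nu$. The field $\psi_\nu\in\mathcal Z$ solves Eq.~\ref{EoM} exactly with the source
\begin{equation}
j_\nu(x)=\alpha^3e^{-i\nu t}\bigl(\mu_\nu(i\partial)\chi-N(\chi)\bigr)(\alpha x),\qquad
\mu_\nu(k)=\frac{W(z_\nu-2\alpha\nu k_0-\alpha^2k^2)}{W(z_\nu)}.
\end{equation}
Because $H$ is a polynomial, $\mu_\nu\to1$ with all derivatives on the support of $\hat\chi$. Hence $\|j_\nu\|_{4/3}\to\|\chi-N(\chi)\|_{4/3}<\epsilon$.

The associated field is $u_\nu=-\alpha^3e^{-i\nu t}(\tilde\mu_\nu(i\partial)\chi)(\alpha x)$, where $\tilde\mu_\nu=\mu_\nu/(z_\nu-2\alpha\nu k_0-\alpha^2k^2)$. The functions $\tilde\mu_\nu(i\partial)\chi$ are bounded in the Schwartz space, so
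\begin{equation}
\sup_t\nh{u_\nu[t]}=O(\nu\alpha^{3/2})\longrightarrow0.
\end{equation}
Letting $\epsilon\to0$ along a diagonal sequence, we obtain solutions whose data and sources tend to zero while $\|\psi\|_4\to\varrho$. Since $\varrho$ is arbitrary, there is no ball in which solutions are both unique and continuous at the vacuum.

Call the problem \textit{well posed near the vacuum} if, for some $r>0$, every sufficiently small $(f,j)\in\cH^{1/2}\times L^{4/3}$ has exactly one solution with $\|\psi\|_4\le r$, and this solution is continuous in $(f,j)$ as an element of $L^4$. The other combinations of sign and parity satisfy Eq.~\ref{Adm}, so we have a complete classification.

\begin{theorem}\label{ThmSharp}
Let $H$ be a nonconstant real polynomial with $H(0)=0$ and positive leading coefficient. Then Eq.~\ref{EoM} is well posed near the vacuum if and only if $\sigma=+1$ or the degree of $H$ is even.
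\end{theorem}

\section{Energy-Momentum Relations and Tree Diagrams}
Throughout this section $(F,\sigma)$ is admissible. We first consider solutions with $j=0$ and $\|\psi\|_4\le r_0$, a class invariant under translations and phase rotations. Since $4C_S^2r_0^2\le1/3$, Eqs.~\ref{Str} and~\ref{Stab0} give, for any two of them,
\begin{equation}
\nh{\delta a(t)-\delta f}\le\tfrac13\nh{\delta f},\qquad t\in[-\infty,\infty]. \label{BiLip}
\end{equation}

This estimate also controls the energy. Let $\mathsf T_\xi$ denote spatial translation by $\xi$. The integral $\int|e^{i\xi\cdot p}-1|^2|\xi|^{-4}d^3\xi$ is proportional to $|p|$. For a suitable constant $C_0$, the norm
\begin{equation}
\|f\|_*^2=m\nh{f}^2+C_0\int\nh{\mathsf T_\xi f-f}^2\,\frac{d^3\xi}{|\xi|^4}
\end{equation}
is therefore the $\cH^{1/2}$ norm with the extra weight $m+|p|$, so that $\nE{f}\le\|f\|_*\le2^{1/4}\nE{f}$. We apply Eq.~\ref{BiLip} to the pairs $(\psi,0)$ and $(\mathsf T_\xi\psi,\psi)$ and integrate over $\xi$. This gives $\|a(t)-f\|_*\le\frac13\|f\|_*$, and hence
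\begin{equation}
\nE{a(t)-f}\le\tfrac25\nE{f}. \label{EnBound}
\end{equation}
Dominated convergence in $\xi$ shows that $a(t)\to a_\pm$ in $\cH^1$ whenever $f\in\cH^1$.

To obtain exact conservation laws, introduce the symplectic form of the free field,
\begin{equation}
\varsigma(f,f')=\re\int(\bar f_0f_1'-\bar f_1f_0')\,d^3x.
\end{equation}
For two solutions, put $\Delta=\varsigma(a_+,a_+')-\varsigma(a_-,a_-')$. Green's identity for $K$ reads $\Delta=\sigma(\langle u,y'\rangle-\langle y,u'\rangle)$. It extends from smooth data and sources to the present ones by Eq.~\ref{Str}. By Eqs.~\ref{Shadow} and~\ref{Pos}, $\langle u-\psi,y'\rangle=\langle y,u'-\psi'\rangle$. The form factor thus drops out, leaving
\begin{align}
\Delta&=\sigma\int\bigl(|\psi'|^2-|\psi|^2\bigr)\re(\bar\psi\psi')\,d^4x\nonumber\\
&=\frac\sigma2\bigl(\|\psi'\|_4^4-\|\psi\|_4^4\bigr)-\frac\sigma2\int\bigl(|\psi'|^2-|\psi|^2\bigr)|\delta\psi|^2d^4x. \label{Green}
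\end{align}
Here, the last term is at most $D\le\frac12\nh{\delta a_-}^2$ in modulus, by Eqs.~\ref{Mono} and~\ref{Stab0} with $t_0=-\infty$.

Define the usual energy, momentum and charge,
\begin{equation}
E(f)=\tfrac12\nE{f}^2,\qquad P(f)=-\re\int\bar f_1\nabla f_0\,d^3x,\qquad q(f)=\operatorname{Im}\int\bar f_0f_1\,d^3x.
\end{equation}
For $\psi'=i\psi$, the first line of Eq.~\ref{Green} vanishes. Since $\varsigma(f,if)=-2q(f)$, the charge is conserved.

Next assume $a_-\in\cH^1$, and let $\psi'$ be the translate of $\psi$ by $\epsilon$ along one coordinate. The two $L^4$ norms agree. Moreover, $\nh{\delta a_-}^2=o(\epsilon)$ by dominated convergence, because $\min(4,\epsilon^2\omega_p^2)/|\epsilon|\le2\omega_p$. Hence $\Delta/\epsilon\to0$. On the other hand, $\varsigma(a_\pm,a'_\pm)/\epsilon$ tends to $-2E(a_\pm)$ for a time translation and to $2P_i(a_\pm)$ for a spatial one. Energy and momentum are therefore conserved.

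For a unit vector $(n,n_4)\in\R^3\times\R$, the symbol of $-n\cdot\nabla+in_4m$ has modulus at most $\omega_p$. It follows that
\begin{equation}
n\cdot P+n_4mq=\re\int\bar f_1(-n\cdot\nabla+in_4m)f_0\,d^3x\le E. \label{Cone}
\end{equation}

Finally, divide a closed Lipschitz curve of incoming states into $L$ equal steps, and sum Eq.~\ref{Green} over consecutive pairs. The $L^4$ norms telescope and the remainders add up to $O(1/L)$. In the limit we obtain $\oint\varsigma(a_+,da_+)=\oint\varsigma(a_-,da_-)$. With Eqs.~\ref{BiLip}, \ref{EnBound} and~\ref{Cone}, these computations prove the following.

\begin{theorem}\label{ThmScat}
For source-free solutions with $\|\psi\|_4\le r_0$, the scattering map $a_-\mapsto a_+$ is bi-Lipschitz in $\cH^{1/2}$. It preserves the charge and the Poincar\'e integral invariant $\oint\varsigma(a,da)$. If the data $f$ have finite energy, then $\frac13E(f)\le E(u[t])\le2E(f)$ for all $t$, and the solution scatters in $\cH^1$. Its incoming and outgoing states have the same $E$ and $P$, and
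\begin{equation}
E\ge\sqrt{|P|^2+m^2q^2}.
\end{equation}
\end{theorem}

How are these solutions related to the diagrams built from the modified propagator? Take $t_0=-\infty$ and data whose Fourier transform has compact support. The retarded tree diagrams are generated by
\begin{equation}
\psi_0=\varphi,\qquad\psi_n=\sigma F(\ell^2K)\,G\!\!\sum_{n_1+n_2+n_3=n-1}\!\!\psi_{n_1}\psi_{n_2}\bar\psi_{n_3}.
\end{equation}
Here, $G$ commutes with translations, hence with $\Pi_R$, and so preserves compactness of the Fourier support. On such functions, $F(\ell^2K)$ acts as convolution with a Schwartz function. By induction, each $\psi_n$ lies in $L^4$ and has a compactly supported transform.

The partial sum $\Psi_n=\sum_{i\le n}\epsilon^{2i+1}\psi_i$ solves Eq.~\ref{EoM} with data $\epsilon f$ and a source of order $\epsilon^{2n+3}$ in $L^{4/3}$. Let $\psi^\epsilon$ be the source-free solution with the same data. Eq.~\ref{Stab} gives $\|\psi^\epsilon-\Psi_n\|_4=O(\epsilon^{(2n+3)/4})$. We apply this with $4n+5$ in place of $n$, and note that $\Psi_{4n+5}-\Psi_n=O(\epsilon^{2n+3})$. This restores the full order.

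\begin{theorem}\label{ThmTree}
For incoming data of bounded momentum, the tree expansion is asymptotic to the exact solution. For every $n$,
\begin{equation}
\Bigl\|\psi^\epsilon-\sum_{i=0}^n\epsilon^{2i+1}\psi_i\Bigr\|_4=O(\epsilon^{2n+3})\qquad\text{as }\epsilon\to0^+.
\end{equation}
\end{theorem}

One may object that an attractive quartic potential is unbounded below. This feature is not essential. Take $\sigma=+1$, $j=0$ and $\beta>0$, and replace $|\psi|^4/4$ by its Moreau envelope~\cite{Moreau},
\begin{equation}
V_\beta(\psi)=\min_{\vartheta\in\mathbb C}\Bigl(\frac{|\vartheta|^4}4+\frac{|\psi-\vartheta|^2}{2\beta}\Bigr)=\frac{|\psi|^4}4+O(|\psi|^6).
\end{equation}
Since $V_\beta\le|\psi|^2/(2\beta)$, the full potential $\frac12W(m^2)|\psi|^2-V_\beta$ is nonnegative when $\beta W(m^2)\ge1$. The minimizer obeys $\psi=\vartheta+\beta N(\vartheta)$, and the gradient of $V_\beta$ is $y=N(\vartheta)$. Eq.~\ref{Shadow} becomes $\hat u-\hat\vartheta=(b+\beta)\hat y$. We recover Eq.~\ref{Rep} with $\vartheta$ in place of $\psi$ and $c+\beta\ge0$ in place of $c$. Theorem~\ref{ThmMain} with $j=0$ and Theorem~\ref{ThmScat} therefore hold for these potentials, with the same constants and with the $L^4$ conditions imposed on $\vartheta$.

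These results give a precise form to the expectation in~\cite{GJ,BK} that infinite-order equations can avoid the Ostrogradsky instability. For an admissible pair, the small solutions are labelled by two initial data, their energy is positive, and it remains bounded at all times. Theorem~\ref{ThmSharp} shows that counting poles cannot settle the matter, because the propagator of Eq.~\ref{GJeq} is the same for both signs of the coupling. Our uniqueness statement concerns a ball in $L^4$. It does not exclude large solutions, or growing ones of the kind discussed by Woodard~\cite{Woodard}. It shows that every small pair of data is realized without them.

\section{Conclusion}
We have constructed the real-time dynamics of the attractively coupled infinite-order KG equation near its vacuum. The exponential propagator produces a divergence at timelike momenta in perturbation theory, and the exact solution is free of it. The solution obeys bounds uniform in the nonlocality scale and the mass, scatters with a conserved positive energy, and reproduces the tree diagrams for data of bounded momentum. For exponentials of polynomials, the condition under which the problem is well posed is sharp.

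The analysis is classical and does not address Lorentzian loop amplitudes, microcausality, large data, or the coupled vacuum-field equations of~\cite{GJ}. The counterexample for repulsive coupling and odd degree uses external sources that tend to zero, so the strictly source-free problem remains open in that case. The phase space and scattering map obtained here provide a starting point for second quantization.

\begin{thebibliography}{99}

\bibitem{EW}
D.~A. Eliezer and R.~P. Woodard, \emph{The problem of nonlocality in string theory}, Nucl. Phys. B {\bf 325} (1989) 389.

\bibitem{MZ}
N.~Moeller and B.~Zwiebach, \emph{Dynamics with infinitely many time derivatives and rolling tachyons}, JHEP {\bf 10} (2002) 034 [hep-th/0207107].

\bibitem{Krasnikov}
N.~V. Krasnikov, \emph{Nonlocal gauge theories}, Theor. Math. Phys. {\bf 73} (1987) 1184.

\bibitem{Tomboulis97}
E.~T. Tomboulis, \emph{Superrenormalizable gauge and gravitational theories}, hep-th/9702146.

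\bibitem{Shojai}
F.~Shojai and M.~Golshani, \emph{On the geometrization of Bohmian mechanics: a new approach to quantum gravity}, Int. J. Mod. Phys. A {\bf 13} (1998) 677.

\bibitem{GJ1}
D.~Gabay and S.~K. Joseph, \emph{On the mediating field in a conformally transformed Einstein equation}, arXiv:1801.00161.

\bibitem{GJ}
D.~Gabay and S.~K. Joseph, \emph{On a modified Klein-Gordon equation with vacuum-energy contributions}, arXiv:1802.07678.

\bibitem{Efimov}
G.~V. Efimov, \emph{Non-local quantum theory of the scalar field}, Commun. Math. Phys. {\bf 5} (1967) 42.

\bibitem{PiusSen}
R.~Pius and A.~Sen, \emph{Cutkosky rules for superstring field theory}, JHEP {\bf 10} (2016) 024 [arXiv:1604.01783].

\bibitem{CalistoCheung}
F.~Calisto and C.~Cheung, \emph{An ultraviolet finite theory of scalars}, arXiv:2606.26450.

\bibitem{Wagner}
F.~Wagner, \emph{Finite is not enough: triviality bounds in nonlocal field theories}, arXiv:2611.07026.

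\bibitem{BK}
N.~Barnaby and N.~Kamran, \emph{Dynamics with infinitely many derivatives: the initial value problem}, JHEP {\bf 02} (2008) 008 [arXiv:0709.3968].

\bibitem{GPR}
P.~G\'orka, H.~Prado and E.~G. Reyes, \emph{The initial value problem for ordinary differential equations with infinitely many derivatives}, arXiv:1208.6314.

\bibitem{VV}
V.~S. Vladimirov and Ya.~I. Volovich, \emph{Nonlinear dynamics equation in p-adic string theory}, Theor. Math. Phys. {\bf 138} (2004) 297.

\bibitem{CMN}
G.~Calcagni, L.~Modesto and G.~Nardelli, \emph{Initial conditions and degrees of freedom of non-local gravity}, JHEP {\bf 05} (2018) 087 [arXiv:1803.00561].

\bibitem{Tomboulis}
E.~T. Tomboulis, \emph{Nonlocal and quasi-local field theories}, Phys. Rev. D {\bf 92} (2015) 125037 [arXiv:1507.00981].

\bibitem{EFZ}
H.~Erbin, A.~H. F{\i}rat and B.~Zwiebach, \emph{Initial value problem in string-inspired nonlocal field theory}, JHEP {\bf 01} (2022) 167 [arXiv:2111.03672].

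\bibitem{BEFK}
V.~Bernardes, T.~Erler, A.~H. F{\i}rat and I.~Khavkine, \emph{Poisson bracket and $L_\infty$ algebras}, arXiv:2606.30630.

\bibitem{GMT}
Y.~Gen, H.~Matsunaga and J.~Totsuka, \emph{Canonical commutation relations and Poisson brackets with non-locality in time}, arXiv:2611.15173.

\bibitem{Woodard}
R.~P. Woodard, \emph{Comments on entire functions of the derivative operator}, arXiv:2602.16190.

\bibitem{Strichartz}
R.~S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. {\bf 44} (1977) 705.

\bibitem{KRS}
C.~E. Kenig, A.~Ruiz and C.~D. Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. {\bf 55} (1987) 329.

\bibitem{Strauss}
W.~A. Strauss, \emph{Nonlinear scattering theory at low energy}, J. Funct. Anal. {\bf 41} (1981) 110.

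\bibitem{Minty}
G.~J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. {\bf 29} (1962) 341.

\bibitem{BCN}
H.~Brezis, J.-M. Coron and L.~Nirenberg, \emph{Free vibrations for a nonlinear wave equation and a theorem of P.~Rabinowitz}, Commun. Pure Appl. Math. {\bf 33} (1980) 667.

\bibitem{KW}
G.~Kleppe and R.~P. Woodard, \emph{Nonlocal Yang-Mills}, Nucl. Phys. B {\bf 388} (1992) 81 [hep-th/9203016].

\bibitem{Moreau}
J.-J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France {\bf 93} (1965) 273.

\end{thebibliography}

\end{document}
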